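\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\jump}{\Delta_{\R}^{+}}

\begin{document}

\title[A short proof of Kaya's theorem]{A short proof of Kaya's theorem on pointed Cantor minimal systems, via Dedekind cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaya proved that conjugacy of pointed Cantor minimal systems is Borel bireducible with equality of countable sets of reals, and that the latter relation also reduces to unpointed conjugacy. We give a short proof of both statements from first principles. We write the Dedekind cuts of the given reals into the rows of a Toeplitz array. We recover the reals by asking which sequences of powers of the shift converge pointwise.
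\end{abstract}

\maketitle

\section{Introduction}

Let $C=2^{\N}$, and let $\M$ be the set of \emph{minimal} homeomorphisms of $C$, those for which every orbit is dense. As in \cite{Kaya}, $\M$ carries the topology and Borel structure generated by the sets $\{T:T(U)=V\}$, where $U,V\subseteq C$ are clopen. A \emph{conjugacy} from $(X,T)$ to $(X',T')$ is a homeomorphism $\pi:X\to X'$ with $\pi T=T'\pi$. A conjugacy of \emph{pointed} systems $(X,T,z)$ and $(X',T',z')$ must also satisfy $\pi(z)=z'$.

The equivalence relation $\jump$ on $\R^{\N}$ is defined by
\[
t\mathrel{\jump}t'\iff\{t_i:i\in\N\}=\{t'_i:i\in\N\}.
\]
An equivalence relation $E$ is \emph{Borel reducible} to $F$ if there is a Borel map $f$ such that $a\mathrel{E}b\iff f(a)\mathrel{F}f(b)$. They are \emph{Borel bireducible} if each is Borel reducible to the other.

\begin{theorem}[Kaya {\cite[Theorems 1.2 and 1.1]{Kaya}}]
Pointed conjugacy on $\M\times C$ is Borel bireducible with $\jump$. Moreover, $\jump$ is Borel reducible to conjugacy on $\M$.
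\end{theorem}

\subsection*{Previous work}
For the upper bound, Kaya uses Stone duality to show that the collection of return-time sets of the base point to clopen sets is a complete invariant. Most of his work is in the lower bound. He builds countable atomless Boolean algebras from codings of an irrational rotation and takes their Stone spaces. He computes densities of return times by the equidistribution theorem, and proves that these densities persist throughout orbit closures. He then separates the resulting sets of densities by means of an uncountable $\Q$-linearly independent Borel set.

I know of no other proof of the pointed theorem; the recent papers \cite{LP,DDSWY} quote it from \cite{Kaya}. More is now known about the unpointed relation. It is complete analytic, by Deka, Garc\'ia-Ramos, Kasprzak, Kunde and Kwietniak \cite{DGKKK}. A preprint of Dai, Deng, Shi, Wu and Yang \cite{DDSWY} shows that it is Borel bireducible with isomorphism of countable graphs. This implies the second sentence of the theorem, but through a much longer construction that encodes profinite groups.

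\subsection*{What is new}
The contribution is a new and simpler proof of the lower bound, which treats the pointed and unpointed relations together. The systems are given by the single formula \eqref{eq:def}, and the set of reals is read off directly in Lemma~\ref{lem:recover}. The only arithmetic needed concerns the power of $3$ dividing a sum. The proof uses no rotations, equidistribution, densities, linearly independent sets, Stone duality or Borel isomorphism theorem.

For the upper bound we keep Kaya's invariant and shorten the verification. We also prove that the lower-bound reductions are Borel, a step omitted in \cite{Kaya}. Nothing is assumed beyond elementary facts about compact spaces and Borel sets.

Several ingredients have familiar sources. The sequences \eqref{eq:def} are Toeplitz sequences in the sense of Jacobs and Keane \cite{JK}, and the minimality argument is the standard one. The study of pointwise limits of iterates goes back to Ellis \cite{Ellis}. Kaya \cite{Ambits} used convergence along the orbit of the base point to show that conjugacy of ambits is Borel. Bounding the number of alternations of a sequence is a common device in model theory \cite[Chapter 2]{Simon}.

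\section{Arrays and the upper bound}

Write $[P]=1$ if the statement $P$ holds, and $[P]=0$ otherwise. An \emph{array} is a point $x$ of $\Omega=(2^{\Z})^{\N}$. Its \emph{rows} are the sequences $x_i\in2^{\Z}$. On $\Omega$, and on any other power of $2^{\Z}$, the shift acts row by row: $(\sigma x)_i(n)=x_i(n+1)$. Let $O(x)$ be the closure of $\{\sigma^nx:n\in\Z\}$.

\begin{lemma}\label{lem:rows}
Up to conjugacy, the pointed system $(O(x),\sigma,x)$ depends only on the set $R=\{x_i:i\in\N\}$ of rows of $x$.
\end{lemma}

\begin{proof}
The map $(2^{\Z})^R\to\Omega$ given by $(y_w)_{w\in R}\mapsto(y_{x_i})_{i\in\N}$ is continuous and injective, commutes with $\sigma$, and sends the point $e_R=(w)_{w\in R}$ to $x$. By compactness it restricts to a conjugacy from $(O(e_R),\sigma,e_R)$ onto $(O(x),\sigma,x)$.
\end{proof}

Enumerate the clopen subsets of $C$ as $U_0,U_1,\dots$, and define $\Phi:\M\times C\to\Omega$ by
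\[
\Phi(T,z)_i(n)=[T^nz\in U_i].
\]
This map is continuous, since $T^{-n}(U_i)$ is a locally constant function of $T$.

A pointed conjugacy permutes the clopen sets, so conjugate pointed systems give arrays with the same set of rows. For the converse, put $x=\Phi(T,z)$. The map $\Phi(T,\cdot):C\to\Omega$ is continuous and injective, and it intertwines $T$ with $\sigma$. Since the orbit of $z$ is dense, it is a conjugacy from $(C,T,z)$ onto $(O(x),\sigma,x)$. By Lemma~\ref{lem:rows}, the set of rows of $x$ therefore determines $(C,T,z)$ up to conjugacy.

Identify $2^{\Z}$ with the middle-thirds Cantor set in $\R$. Then $\Phi$ is a Borel reduction of pointed conjugacy to $\jump$.

\section{The lower bound}

Let $v(m)$ be the exponent of $3$ in the integer $m$, with $v(0)=\infty$. Enumerate the rationals as $q_0,q_1,\dots$. For $t\in\R^{\N}$ define an array $x^t$ and a system $(X_t,\sigma)$ by
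\begin{equation}\label{eq:def}
x^t_i(n)=[\,q_{v(2n+1)}<t_i\,],\qquad X_t=O(x^t).
\end{equation}
Put $p_k=(3^k-1)/2$, so that $2(p_k+r)+1=3^k+2r$ for $r\in\Z$. Since $v(a+b)=\min(v(a),v(b))$ whenever $v(a)\ne v(b)$, we have
\begin{equation}\label{eq:key}
x^t_i(p_k+r)=
\begin{cases}
[\,q_k<t_i\,]&\text{if }k<v(r),\\
[\,q_{v(r)}<t_i\,]&\text{if }k>v(r).
\end{cases}
\end{equation}

\begin{lemma}\label{lem:min}
The system $(X_t,\sigma)$ is minimal and has no isolated points.
\end{lemma}

\begin{proof}
Let $V$ be a clopen neighbourhood of $x^t$. If $k>v(2n+1)$, then adding a multiple of $3^k$ to $n$ does not change $v(2n+1)$. Since $V$ depends on finitely many entries, there is $d=3^k$ such that $\sigma^{dm}x^t\in V$ for all $m\in\Z$. The closed set $V\cup\sigma V\cup\dots\cup\sigma^{d-1}V$ then contains the orbit of $x^t$, and hence contains $X_t$. So every orbit in $X_t$ meets every such $V$. Its closure therefore contains $x^t$, and equals $X_t$.

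By \eqref{eq:key}, $x^t_0(p_k)=[q_k<t_0]$ takes both values infinitely often as $k\to\infty$, whereas $x^t_0(p_k+r)$ is eventually constant for each $r\ne0$. So $x^t$ is not periodic, and $X_t$ is infinite. If $X_t$ had an isolated point, then by minimality its translates would cover $X_t$ by open singletons, contradicting compactness.
\end{proof}

\begin{lemma}\label{lem:recover}
For every $s\in\R$ there is a sequence of integers $(n_j)$ such that, for all $t\in\R^{\N}$,
\[
s\notin\{t_i:i\in\N\}\iff(\sigma^{n_j}y)_j\text{ converges for every }y\in X_t.
\]
\end{lemma}

\begin{proof}
Choose $k_0<k_1<\cdots$ so that $q_{k_j}$ tends to $s$, alternately from below and from above. Put $n_j=p_{k_j}$.

If $s=t_i$ for some $i$, then $x^t_i(n_j)=[q_{k_j}<s]$ alternates, so $(\sigma^{n_j}x^t)_j$ diverges.

Suppose instead that $s\ne t_i$ for all $i$. Fix $i$, and choose $J$ so that $[q_{k_j}<t_i]$ is constant for $j\ge J$. Let $F$ be the set of arrays $y$ such that
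\[
\text{for every }r\in\Z,\text{ the sequence }\bigl(y_i(n_j+r)\bigr)_{j\ge J}\text{ changes value at most twice.}
\]
Then $x^t\in F$. Indeed, by \eqref{eq:key} its sequence is constant while $k_j<v(r)$ and constant once $k_j>v(r)$, and at most one $j$ has $k_j=v(r)$. Clearly $\sigma F=F$. Also $F$ is closed, because three changes of value are witnessed by finitely many entries. Hence $X_t\subseteq F$.

Thus, for every $y\in X_t$ and $r\in\Z$, the entry $(\sigma^{n_j}y)_i(r)$ is eventually constant in $j$. Since $i$ was arbitrary, $(\sigma^{n_j}y)_j$ converges.
\end{proof}

Pointwise convergence of a given sequence of iterates is invariant under conjugacy. So Lemma~\ref{lem:recover} gives the last implication below, while Lemma~\ref{lem:rows} gives the first:
\begin{equation}\label{eq:cycle}
\begin{aligned}
t\mathrel{\jump}t'
&\implies(X_t,\sigma,x^t)\text{ and }(X_{t'},\sigma,x^{t'})\text{ are conjugate}\\
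&\implies(X_t,\sigma)\text{ and }(X_{t'},\sigma)\text{ are conjugate}\\
&\implies t\mathrel{\jump}t'.
\end{aligned}
\end{equation}
The three conditions are therefore equivalent.

\section{Borel measurability}

It remains to move the systems $X_t$ onto $C$ in a Borel way. We use the usual parametrization of a perfect set by its splitting nodes.

Enumerate $\N\times\Z$, so that arrays become infinite binary words. Call a finite word $u$ \emph{$t$-splitting} if both $u0$ and $u1$ are prefixes of points of $X_t$. For $y\in X_t$, let $h_t(y)$ be the sequence of those digits of $y$ that immediately follow a $t$-splitting prefix. This sequence is infinite because $y$ is not isolated. All other digits of $y$ are forced by the preceding ones, so each sequence of choices at splitting words determines exactly one point of the closed set $X_t$. Each digit of $h_t(y)$ is determined by a finite prefix of $y$. Thus $h_t:X_t\to C$ is a continuous bijection, and hence a homeomorphism. Put
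\[
T_t=h_t\sigma h_t^{-1}\in\M,\qquad z_n(t)=h_t(\sigma^nx^t)\quad(n\in\Z).
\]

By \eqref{eq:def}, the map $t\mapsto x^t$ is Borel. A word is a prefix of a point of $X_t$ exactly when it is a prefix of some $\sigma^nx^t$. So ``$u$ is $t$-splitting'' is a Borel condition on $t$. For $l\ge0$, digit $l$ of $z_n(t)$ equals $1$ exactly when $\sigma^nx^t$ has a prefix $u1$ such that $u$ is $t$-splitting and has exactly $l$ proper prefixes that are $t$-splitting. Hence each map $z_n$ is Borel.

Finally, the points $z_n(t)$ are dense in $C$, and two clopen sets that agree on a dense set are equal. So for clopen $U,V\subseteq C$,
\[
T_t(U)=V\iff\forall n\in\Z\ \bigl(z_n(t)\in U\Leftrightarrow z_{n+1}(t)\in V\bigr).
\]
This is a Borel condition on $t$, so $t\mapsto T_t$ is Borel.

By \eqref{eq:cycle}, the maps $t\mapsto(T_t,z_0(t))$ and $t\mapsto T_t$ are Borel reductions of $\jump$ to pointed conjugacy and to conjugacy, respectively. Together with Section~2, this proves the theorem.\qed

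\begin{remark}
The construction also reflects inclusion: $X_{t'}$ is a factor of $X_t$ if and only if $\{t'_i:i\in\N\}\subseteq\{t_i:i\in\N\}$. Indeed, if $t'_i=t_{f(i)}$ for all $i$, then $y\mapsto(y_{f(i)})_i$ is a factor map from $X_t$ onto $X_{t'}$. The converse follows from Lemma~\ref{lem:recover}, because pointwise convergence of iterates passes to factors.
\end{remark}

\end{document}
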